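\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\p}{\mathfrak p}
\newcommand{\h}{\mathfrak h}
\newcommand{\mt}{\mathfrak{mt}}
\newcommand{\nor}{\mathfrak{nor}}
\newcommand{\dmr}{\mathfrak{dmr}}
\newcommand{\stab}{\mathfrak{stab}}
\newcommand{\Lib}{\mathfrak{Lib}}
\newcommand{\MT}{\mathsf{MT}}
\newcommand{\Nor}{\mathsf{Nor}}
\newcommand{\LL}{\mathrm L}
\newcommand{\RR}{\mathrm R}
\newcommand{\ul}{\underline}
\newcommand{\la}{\langle\langle}
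\newcommand{\ra}{\rangle\rangle}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\sym}{sym}

\title{The full stabilizer of the harmonic coproduct}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Enriquez and Furusho identified Racinet's double shuffle group with the stabilizer of the harmonic coproduct among series which are assumed to satisfy the shuffle relations. We remove this assumption. For every finite commutative group, we compute the stabilizer in the whole twisted Magnus group: its Lie algebra is spanned by the powers of $x_0$ and by cyclic derivatives of products of two harmonic primitive elements, and we give its dimension in each degree. We also compute the stabilizer in the group of all unipotent automorphisms of the underlying algebra--module pair. It is freely parametrized by a group-like series and a formal diffeomorphism. The stabilizer description of the double shuffle Lie algebra follows, with a proof independent of Racinet's coderivation theorem.
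\end{abstract}

\tableofcontents

\section{Introduction}

The values of multiple polylogarithms at roots of unity,
$$
\sum_{n_1>\cdots>n_m>0}\frac{\zeta_1^{n_1}\cdots\zeta_m^{n_m}}{n_1^{k_1}\cdots n_m^{k_m}},
$$
can be multiplied either as iterated integrals or as nested sums. Racinet \cite{Rac} encoded the two products as coproducts. His construction applies to any finite commutative group $\Gamma$, whose order we denote by $N$, and any commutative $\Q$-algebra $\Bbbk$. The shuffle coproduct lives on $\Bbbk\la X\ra$, where $X=\{x_0\}\sqcup\{x_\sigma\,|\,\sigma\in\Gamma\}$. The harmonic coproduct $\Delta_*$ lives on $\Bbbk\la Y\ra$, where $Y=\{y_{n,\sigma}\,|\,n\geq1,\sigma\in\Gamma\}$. It is the algebra morphism for which
\begin{equation}\label{def:T}
T=T(z):=1+\sum_{n\geq1,\ \sigma\in\Gamma}y_{n,\sigma}\,\ul\sigma^{-1}z^{-n}
\end{equation}
is group-like. Here $z$ is a scalar variable, and $\ul\sigma$ is the element $\sigma$ of an auxiliary ring of scalars $\Q[\Gamma]$.

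The series of $\Bbbk\la X\ra$ with constant term $1$ form the twisted Magnus group $\MT(\Bbbk)$, which acts on $\Bbbk\la Y\ra$ by operators $S^Y_G$. Its graded Lie algebra $\mt$ is the augmentation ideal of $\Q\langle X\rangle$ with the Ihara bracket. The double shuffle Lie algebra $\dmr_0$ is contained in the space $\Lib(X)\subset\mt$ of Lie polynomials. Enriquez and Furusho introduced a Lie algebra morphism $\theta:\Lib(X)\to\mt$, which accounts for regularization, and proved the following.

\begin{thm}[\cite{EF0}, Thm.\ 3.10]\label{thm:EF}
An element $\psi\in\Lib(X)$ is such that $\theta(\psi)$ stabilizes $\Delta_*$ if and only if $\psi\in\dmr_0\oplus\Q x_0\oplus\Q x_1$.
\end{thm}

They deduced the corresponding statement for the group of shuffle group-like series (\cite{EF0}, Thm.\ 1.2).

This point of view has been developed in several directions. For $\Gamma=\{1\}$, the stabilizers of the module and algebra versions of $\Delta_*$ coincide (\cite{EF1}). Yaddaden \cite{Y} formulated both versions for arbitrary $\Gamma$ by means of a crossed product, and proved one inclusion. A depth-graded analogue of Thm.\ \ref{thm:EF} is given in \cite{BY}. For $\Gamma=\{1\}$, it is shown in \cite{EF2} that $\dmr_0$ acts by special derivations; see also the work of Schneps and of Kawamura cited there, and Ren's proof by antipodes \cite{Ren}. In these results the shuffle relations are part of the hypotheses. They describe the intersection of the stabilizer of $\Delta_*$ with a subgroup of $\MT$, and leave the stabilizer itself undetermined.

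In this paper, we show that {\it the stabilizer of $\Delta_*$ can be computed completely, with no shuffle hypothesis}. The answer uses the following notation.

1) The {\it type} of a word $y_{n_1,\sigma_1}\cdots y_{n_r,\sigma_r}$ is $\sigma_1\cdots\sigma_r$. We let $\p\subset\Q\langle Y\rangle$ be the Lie algebra of primitive elements for $\Delta_*$. It is a free Lie algebra, generated by the coefficients of $\log T$.

2) For $H\in\Q\langle Y\rangle$ of type $1$, let $H^\Gamma\in\Q\langle X\rangle$ be obtained by replacing each word $y_{n_1,\sigma_1}\cdots y_{n_r,\sigma_r}$ by $\sum_{\tau\in\Gamma}x_0^{n_1-1}x_{\tau\sigma_1}\cdots x_0^{n_r-1}x_{\tau\sigma_1\cdots\sigma_r}$. Set
$$
\psi_H:=(\cD_{x_0}+\cD_{x_1})(H^\Gamma),
$$
where $\cD_e(e_1\cdots e_m):=\sum_{i\,|\,e_i=e}e_{i+1}\cdots e_me_1\cdots e_{i-1}$ is the cyclic derivative with respect to a letter $e$.

3) A word $w=x_0^{k_0}x_{\sigma_1}x_0^{k_1}\cdots x_{\sigma_m}x_0^{k_m}$ has a left and a right expansion,
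\begin{align*}
w^\LL&:=y_{k_0+1,\sigma_1}\,y_{k_1+1,\sigma_2/\sigma_1}\cdots y_{k_{m-1}+1,\sigma_m/\sigma_{m-1}}\;z^{k_m}\ul\sigma_m^{-1},\\
w^\RR&:=z^{k_0}\ul\sigma_1\;y_{k_1+1,\sigma_2/\sigma_1}\cdots y_{k_{m-1}+1,\sigma_m/\sigma_{m-1}}\,y_{k_m+1,1/\sigma_m},
\end{align*}
both equal to $z^{k_0}$ if $m=0$. We extend these maps linearly, and write $(G|w)$ for the coefficient of $w$ in $G$.

\begin{thm}\label{thm:MT}
Let $\Gamma$ be any finite commutative group.

{\rm(a)} The stabilizer $\stab_\mt(\Delta_*)$ of $\Delta_*$ in $\mt$ is spanned by the $x_0^n$, $n\geq1$, and the $\psi_{PQ}$, where $P,Q\in\p$ have mutually inverse types.

{\rm(b)} Its component of degree $n\geq1$ has dimension $2+\lambda_1+\cdots+\lambda_n-\lambda'_{n+1}$, where
$$
\lambda_k:=\frac1k\sum_{d|k}\mu(d)\big((N+1)^{k/d}-1\big),\qquad
\lambda'_k:=\frac1{Nk}\sum_{d|k}\mu(d)\,N_d\,\big((N+1)^{k/d}-1\big),
$$
$\mu$ is the M\"obius function and $N_d:=|\{\sigma\in\Gamma\,|\,\sigma^d=1\}|$.

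{\rm(c)} The stabilizer of $\Delta_*$ in $\MT(\Bbbk)$ is the set of products $G\cdot a$, where $a\in1+x_0\Bbbk[[x_0]]$ and $G\in\MT(\Bbbk)$ satisfies the following conditions: $G^\LL$ and $(G^{-1})^\RR$ are group-like for $\Delta_*$, and $(G|x_\sigma)=(G|x_{\sigma^{-1}})$ for all $\sigma$. Here $G^{-1}$ is the inverse for concatenation.
\end{thm}

The dimension in (b) is asymptotic to $(N+1)^{n+2}/(Nn)^2$. For $\Gamma=\{1\}$ and $n=1,\ldots,10$, it equals $2,2,3,3,6,6,12,16,29,41$.

One can enlarge the ambient group further. Let $\cV$ be the algebra of operators on $\Q\langle Y\rangle$ generated by the following: left multiplication by $y_{1,1}$; the operator which raises the index $n$ of the first letter by one and kills $1$; and the operators which multiply the label of the first letter by an element of $\Gamma$ and fix $1$. Let $\Nor(\Bbbk)$ be the group of all $\Bbbk$-linear automorphisms $S$ of $\Bbbk\la Y\ra$ which normalize the completion of $\cV\otimes\Bbbk$ and are such that $S-\mathrm{id}$ strictly raises the degree filtration. It contains all the $S^Y_G$.

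Let $g\in\Bbbk[\Gamma][[z]]\la Y\ra$ be group-like, and let $f\in z+z^2\Bbbk[\Gamma][[z]]$. There is a unique factorization
\begin{equation}\label{birkhoff}
g(z)\,T(f(z))=T'(z)\,g'(z),
\end{equation}
where $T'-1$ involves only negative powers of $z$, and $g'$ only nonnegative ones. Let $\alpha$ be the algebra automorphism of $\Bbbk\la Y\ra$ with $\alpha(T)=T'$. Set $S_{g,f}(w):=\alpha(w)\ev(g)$, where $\ev$ is the substitution $z\mapsto0$, $\ul\sigma\mapsto1$.

\begin{thm}\label{thm:Nor}
The map $(g,f)\mapsto S_{g,f}$ is a bijection from the set of all such pairs onto the stabilizer of $\Delta_*$ in $\Nor(\Bbbk)$.
\end{thm}

We recover Thm.\ \ref{thm:EF} in \S\ref{sect:dmr}. The original proof relies on Racinet's coderivation theorem (\cite{Rac}, Prop.\ 4.3.1), which we obtain at the same time. We also find that every element of $\stab_\mt(\Delta_*)$ acts by a special derivation (Cor.\ \ref{cor:special}). We do not determine the size of $\dmr_0$, nor do we decide whether it coincides with the Grothendieck--Teichm\"uller Lie algebra when $\Gamma=\{1\}$. By Thm.\ \ref{thm:MT}(a), these are questions about the intersection of $\theta(\Lib(X))$ with an explicitly spanned space.

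Several of our tools come from elsewhere. The algebra $\cV$ is the crossed product of \cite{Y}. The series $T$ and the reversal of words are used in \cite{Ren}. The factorization (\ref{birkhoff}) is the Birkhoff decomposition of \cite{CK}, and for $f=z$ the map $T\mapsto T'$ is a dressing transformation in the sense of \cite{STS}. Closely related operators appear, in the language of moulds, in the product $\diamond$ studied by Bachmann and Kawamura \cite{BK}, which they show preserves symmetrility. The point of Thm.\ \ref{thm:Nor} is that there are no other symmetries. Lemma \ref{lemma:Dr} is due to Drinfeld \cite{Dr}. A related cyclic form of the harmonic relations occurs in Malkin's work on correlators \cite{M}.

The paper is organized as follows. In \S\ref{sect:series}, we express the operators of double shuffle theory in terms of $T$. The Lie algebra version of Thm.\ \ref{thm:Nor} is proved in \S\ref{sect:nor}, and Thm.\ \ref{thm:MT}(a),(b) in \S\ref{sect:mt}. The statements about groups are proved in \S\ref{sect:groups}.

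\section{The generating series of the harmonic coproduct}\label{sect:series}

In \S\ref{sect:racinet} and \S\ref{sect:crossed}, we recall Racinet's operators and their description by a crossed product. In \S\ref{sect:exp}, we relate multiplication in the crossed product to residues of $T$. In \S\ref{sect:indep}, we prove the lemma from which all our necessary conditions follow.

\subsection{Racinet's operators}\label{sect:racinet}

The letters of $X$ have degree $1$, and $y_{n,\sigma}$ has degree $n$. We write $E[n]$ for the component of degree $n$ of a graded space $E$. For $\sigma\in\Gamma$, let $t_\sigma$ be the automorphism of $\Q\langle X\rangle$ with $x_0\mapsto x_0$, $x_\tau\mapsto x_{\sigma\tau}$. For $\psi\in\mt$, let $d_\psi$ be the derivation $x_0\mapsto0$, $x_\sigma\mapsto[x_\sigma,t_\sigma(\psi)]$, and set $s_\psi(v):=\psi v+d_\psi(v)$. The Ihara bracket is $\langle\psi_1,\psi_2\rangle=s_{\psi_1}(\psi_2)-s_{\psi_2}(\psi_1)$.

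Let $\pi:\Q\langle X\rangle\to\Q\langle Y\rangle$ be the linear map which kills the words ending in $x_0$ and is otherwise given by
$$
x_0^{n_1-1}x_{\sigma_1}\cdots x_0^{n_r-1}x_{\sigma_r}\mapsto y_{n_1,\sigma_1}y_{n_2,\sigma_2/\sigma_1}\cdots y_{n_r,\sigma_r/\sigma_{r-1}}.
$$
This map is denoted $\mathbf q\circ\pi_Y$ in \cite{Rac,EF0}. The operator $s^Y_\psi$ is defined by $s^Y_\psi\circ\pi=\pi\circ s_\psi$, and $\psi\mapsto s^Y_\psi$ is a representation of $\mt$. The stabilizer $\stab_\mt(\Delta_*)$ is the set of $\psi$ such that $S=s^Y_\psi$ is a {\it coderivation}, that is,
$$
\Delta_*\circ S=(S\otimes\mathrm{id}+\mathrm{id}\otimes S)\circ\Delta_*.
$$
We will use that left or right multiplication by an element of $\p$ is a coderivation, and that $S(1)\in\p$ for any coderivation $S$.

\subsection{The crossed product and its normalizer}\label{sect:crossed}

Let $\cV:=\Q\langle X\rangle\rtimes\Gamma$, with $\sigma v\sigma^{-1}=t_\sigma(v)$. The elements of $\Q\langle X\rangle\sigma$ are said to have type $\sigma$. Put
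$$
x:=x_0,\qquad y:=x_1,\qquad \cA:=\Q[x][\Gamma],\qquad \cB:=\{x^{n-1}\sigma\,|\,n\geq1,\ \sigma\in\Gamma\}.
$$
Then $\cV$ is the free product of $\cA$ and $\Q[y]$, and has the basis $b_0yb_1\cdots yb_m$ ($m\geq0$, $b_i\in\cB$). We identify $\Q\langle Y\rangle$ with $\cW:=\Q\oplus\cV y$ by $y_{n,\sigma}=x^{n-1}\sigma y$. This is compatible with degrees and types, both of which are preserved by $\Delta_*$. Multiplication $\cW\otimes\cA\to\cV$ is bijective.

Let $\epsilon:\cA\to\Q$ be the character $x\mapsto0$, $\sigma\mapsto1$. Then $\cW\simeq\cV/\cV\ker\epsilon$ is a left $\cV$-module, with action denoted $v\cdot w$. One has $v\cdot w=vw$ if $w\in\cV y$, and $v\cdot1=\pi(v)$ if $v\in\Q\langle X\rangle$. The action is faithful, since $v\cdot y=vy$. It identifies $\cV$ with the algebra of operators described in the introduction. Set
$$
\nor:=\bigoplus_{n\geq1}\{S\in\mathrm{End}(\cW)\text{ of degree }n\ |\ [S,\cV]\subset\cV\},
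$$
and let $\stab_\nor(\Delta_*)$ be the graded Lie subalgebra formed by the coderivations.

For $\psi\in\mt$, let $\delta_\psi$ be the derivation of $\cV$ given by $a\mapsto[\psi,a]$ for $a\in\cA$, and $y\mapsto0$. On $\Q\langle X\rangle$ it equals $d_\psi+\ad\psi$, so that $s_\psi(v)=\delta_\psi(v)+v\psi$. Hence $[s^Y_\psi,v]=\delta_\psi(v)$ for $v\in\cV$, and $s^Y_\psi\in\nor$. Moreover $\delta_\psi$ restricts to a derivation $D_\psi$ of $\cW$, and
\begin{equation}\label{sY}
s^Y_\psi(w)=D_\psi(w)+w\,\pi(\psi),\qquad D_\psi(ay)=[\psi,a]y\qquad(w\in\cW,\ a\in\cA).
\end{equation}

\subsection{Left and right expansions}\label{sect:exp}

Let $A:=\Q[\Gamma][z]$ be a second copy of $\cA$, and let $a\mapsto\ul a$ be the isomorphism $\cA\to A$, so that $\ul x=z$. Set
$$
\cR:=(\cW\otimes\Q[\Gamma])((z^{-1}))=\cR_+\oplus\cR_-,
$$
where $\cR_+=\cW\otimes A$, and $\cR_-$ consists of the series in strictly negative powers of $z$. We write $F=F_++F_-$ accordingly, and $\dot F:=dF/dz$. The subalgebra $A$ is central. We give $z$ degree $1$ and $\ul\sigma$ type $\sigma$, so that $T\in1+\cR_-$ has degree $0$ and type $1$. Linear maps defined on $\cW$ are applied to $\cR$ coefficientwise, and tensor products of series are taken over $\Q[\Gamma]((z^{-1}))$. Let $\cP\subset\cR$ be the Lie algebra of series with coefficients in $\p$, and set $\cP_+:=\p\otimes A$.

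Let $\Res:\cR\to\cW$ be the coefficient of $\ul1z^{-1}$. For $F\in\cR$ and $a\in\cA$,
\begin{equation}\label{negpart}
F_-=\sum_{n,\sigma}\Res(z^{n-1}\ul\sigma F)\,\ul\sigma^{-1}z^{-n},\qquad\Res(\ul aT)=ay.
\end{equation}
For $v=a_0ya_1\cdots ya_m$ with $a_i\in\cA$, set
$$
v^\LL:=(a_0y)\cdots(a_{m-1}y)\,\ul{a_m},\qquad v^\RR:=\ul{a_0}\,(a_1y)\cdots(a_my).
$$
This defines two linear bijections $\cV\to\cR_+$. They preserve degree and type, and extend the maps of the introduction. One has $v\cdot1=\ev(v^\LL)$.

\begin{lemma}\label{lemma:res}
For $u,v\in\cV$ and $a\in\cA$, one has $\Res(\ul a\,u^\LL\,T\,v^\RR)=uavy$.
\end{lemma}

\begin{proof}
We may assume that $u=wa_1$ and $vy=a_2yw'$, with $w,w'\in\cW$ and $a_1,a_2\in\cA$. The left-hand side is then $w\Res(\ul{a_1aa_2}\,T)w'=wa_1aa_2yw'$.
\end{proof}

In particular, for $\psi\in\mt$,
\begin{equation}\label{DT}
D_\psi(T)=(\psi^\LL T-T\psi^\RR)_-,\qquad\Res(\psi^\LL T-T\psi^\RR)=0.
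\end{equation}

Since $\Delta_*(T)=T\otimes T$, any coderivation $S$ takes $T$ to a solution $F=S(T)$ of
\begin{equation}\label{tangent}
\Delta_*(F)=F\otimes T+T\otimes F.
\end{equation}
This equation means that $T^{-1}F\in\cP$, and it is satisfied by $\dot T$. Conversely, a derivation $D$ of $\cW$ is a coderivation as soon as $D(T)$ satisfies (\ref{tangent}), because the coefficients of $T$ generate $\cW$.

Finally, set $\ell:=\log T\in\cP\cap\cR_-$, and $u_b:=\Res(\ul b\,\ell)$ for $b\in\cB$. The element $u_b$ is primitive, has the same degree and type as the letter $by$, and is congruent to it modulo products. So the $u_b$ freely generate $\cW$, and $\p$ is the free Lie algebra on them. Note that $u_1=y$.

\subsection{An independence lemma}\label{sect:indep}

An element of $\cR_+$ involves finitely many letters, while $T$ involves all of them. This has the following consequence.

\begin{lemma}\label{lemma:indep}
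Let $F=TMT+pT-Tp'+r+c\,\dot T$, where $M,p,p',r\in\cR_+$ and $c\in A$.

{\rm(a)} If $F$ satisfies (\ref{tangent}), then $M=r=0$, and there is $\kappa\in A$ such that $p-\kappa$ and $p'-\kappa$ lie in $\cP_+$.

{\rm(b)} If $F=0$, then moreover $c=0$ and $p=p'\in A$.
\end{lemma}

\begin{proof}
Choose $n_0$ such that $M,p,p',r$ involve only letters $y_{n,\sigma}$ with $n\leq n_0$. The same is then true of their coproducts.

(a) We may remove the term $c\,\dot T$. Expand the left-hand side of (\ref{tangent}) using $\Delta_*(T)=T\otimes T$. Then, in both tensor factors, set to zero all letters with $n>n_0$ except $y_{n_0+1,1}$. The series $T$ becomes a Laurent polynomial $t$, equal to $z^{-n_0-1}y_{n_0+1,1}$ plus terms in the letters with $n\leq n_0$. Hence $t$ and these letters are free variables over $\Q[\Gamma][z^{\pm1}]$. With $F_0:=tMt+pt-tp'+r$, we obtain
$$
(t\otimes t)\Delta_*(M)(t\otimes t)+\Delta_*(p)(t\otimes t)-(t\otimes t)\Delta_*(p')+\Delta_*(r)=F_0\otimes t+t\otimes F_0.
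$$
The components of bidegrees $(2,1)$ and $(0,1)$ in $t$ give $M=0$ and $r=0$. The component of bidegree $(1,1)$ reads
$$
\bar\Delta(p)(t\otimes t)=(t\otimes t)\bar\Delta(p'),\qquad\text{where }\bar\Delta(p):=\Delta_*(p)-p\otimes1-1\otimes p.
$$
The only monomial which can occur on both sides is $t\otimes t$. So $\bar\Delta(p)=\bar\Delta(p')=-\kappa$ for some $\kappa\in A$. As $\bar\Delta(\kappa)=-\kappa$, this proves (a).

(b) For $n>n_0$, the terms containing $y_{n,1}$ give $p\,y_{n,1}-y_{n,1}\,p'=ncz^{-1}y_{n,1}$. Thus $p,p'\in A$ and $p-p'=ncz^{-1}$ for all $n>n_0$, which gives the result.
\end{proof}

\section{The stabilizer Lie algebra in the normalizer}\label{sect:nor}

In \S\ref{sect:constr}, we construct a family of elements of $\stab_\nor(\Delta_*)$. In \S\ref{sect:exhaust}, we show that it exhausts this Lie algebra.

\subsection{Construction of coderivations}\label{sect:constr}

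For $a\in\cA$, write $a_x:=da/dx$. Let $p\in\cP_+$ and $c\in x^2\cA$. The series $T^{-1}pT+\ul c\,T^{-1}\dot T$ lies in $\cP$. Set
\begin{equation}\label{def:p'}
p':=(T^{-1}pT+\ul c\,T^{-1}\dot T)_+\in\cP_+.
\end{equation}
The series
$$
pT-Tp'+\ul c\,\dot T=T\,(T^{-1}pT+\ul c\,T^{-1}\dot T)_-
$$
lies in $\cR_-$ and satisfies (\ref{tangent}). It is therefore equal to $D(T)$ for a unique derivation $D$ of $\cW$, and $D$ is a coderivation. As $\ev(p)\in\p$, the map
$$
s_{p,c}:\ w\mapsto D(w)+w\ev(p)
$$
is a coderivation as well. It has degree $n$ if $p$ has degree $n$ and $c$ has degree $n+1$.

\begin{lemma}
The operator $s_{p,c}$ belongs to $\nor$.
\end{lemma}

\begin{proof}
Define $v,v'\in\cV$ by $v^\LL=p$ and $(v')^\RR=p'$. Lemma \ref{lemma:res} and integration by parts give $D(ay)=vay-av'y-(ac)_xy$ for $a\in\cA$. So $D$ is the restriction of the derivation $\delta$ of $\cV$ defined by
$$
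\delta(a)=[v,a]-ca_x\quad(a\in\cA),\qquad\delta(y)=(v-v'-c_x)y.
$$
For $a\in\ker\epsilon$, the element $\delta(a)+av=va-ca_x$ lies in $\cV\ker\epsilon$. Hence the map $u\mapsto\delta(u)+uv$ preserves $\cV\ker\epsilon$. The operator which it induces on $\cW$ is $s_{p,c}$, and its commutator with any $u\in\cV$ is $\delta(u)$.
\end{proof}

\subsection{Computation of $\stab_\nor(\Delta_*)$}\label{sect:exhaust}

\begin{lemma}\label{lemma:inW}
If $v\in\cV$ acts on $\cW$ as a coderivation, then $v\in\cW$.
\end{lemma}

\begin{proof}
By Lemma \ref{lemma:res} and (\ref{negpart}), $v\cdot T=v\cdot1+(v^\LL T)_-=v^\LL T+r$, where $r:=v\cdot1-(v^\LL T)_+$. Lemma \ref{lemma:indep}(a) gives $r=0$, so $(v^\LL T)_+\in\cW$. Now $(v^\LL T)_+$ and $v^\LL$ have the same leading term in $z$. Hence $v^\LL$ is independent of $z$, and $v^\LL=(v^\LL T)_+\in\cW$.
\end{proof}

\begin{thm}\label{thm:nor}
The map $\cP_+\oplus x^2\cA\to\stab_\nor(\Delta_*)$, $(p,c)\mapsto s_{p,c}$, is a linear isomorphism.
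\end{thm}

\begin{proof}
If $s_{p,c}=0$, then $\ev(p)=0$ and $D(T)=0$. By Lemma \ref{lemma:indep}(b), $c=0$ and $p\in A\cap\cP_+=0$. So the map is injective.

Let $S\in\stab_\nor(\Delta_*)[n]$, and let $\delta:=[S,-]$ be the associated derivation of $\cV$. Since $y$ is primitive, $\delta(y)$ acts as a commutator of two coderivations. By Lemma \ref{lemma:inW}, $\delta(y)=uy$ for some $u\in\cV$. So $\delta$ restricts to a derivation $D$ of $\cW$, and $S(w)=D(w)+wS(1)$. As $S(1)\in\p$, the map $D$ is a coderivation.

We now compute $D(T)$. Set $v:=N^{-1}\sum_{\tau\in\Gamma}\delta(\tau)\tau^{-1}$. Then $\delta-\ad v$ vanishes on $\Gamma$, so its value $\xi$ at $x$ commutes with $\Gamma$. Averaging over $\Gamma$, we may write
$$
\xi=-c+\sum_k\sum_{\tau\in\Gamma}\tau\,b_ky\,w_k\,b'_k\,\tau^{-1},\qquad c,b_k,b'_k\in\cA,\quad w_k\in\cW,
$$
where $c$ has degree $n+1\geq2$. For $a=x^m\sigma$, we have
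$$
D(ay)=[v,a]y+auy+\sum_{i+j=m-1}x^i\xi x^j\sigma y.
$$
The part of the last sum coming from $c$ is $-ca_xy=\Res\big(\ul a\,\frac{d}{dz}(\ul cT)\big)$. The part coming from the index $k$ is $\sum_{i,j,\tau}(x^i\tau b_ky)\,w_k\,(x^j\tau^{-1}\sigma b'_ky)$. Using (\ref{negpart}) and Lemma \ref{lemma:res}, we get
$$
D(T)=\Big(v^\LL T-T(v-u)^\RR+\frac{d}{dz}(\ul cT)\Big)_-+\sum_k(\ul{b_k}T)_-\,w_k\,(\ul{b'_k}T)_-.
$$
Replace each $F_-$ by $F-F_+$. Then $D(T)$ takes the form considered in Lemma \ref{lemma:indep}, the coefficient of $\dot T$ being $\ul c$. Therefore
$$
D(T)=pT-Tp'+\ul c\,\dot T\quad\text{for some }p,p'\in\cP_+.
$$
Since $T^{-1}D(T)\in\cR_-$, the element $p'$ is given by (\ref{def:p'}).

It follows that $S':=S-s_{p,c}$ is right multiplication by some $w_0\in\p$. The element $[S',x]$ of $\cV$ kills $y$, so it is zero. Applying it to $1$ gives $xw_0=0$. Hence $w_0=0$ and $S=s_{p,c}$.
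\end{proof}

\section{The stabilizer Lie algebra in $\mt$}\label{sect:mt}

In \S\ref{sect:one} and \S\ref{sect:two}, we give two sets of equations for $\stab_\mt(\Delta_*)$. We solve them in \S\ref{sect:solve} and count the solutions in \S\ref{sect:dim}. In \S\ref{sect:dmr}, we specialize to Lie polynomials.

By (\ref{sY}), $s^Y_\psi=0$ for $\psi\in x_0\Q[x_0]$. Let $\mt'\subset\mt$ be the Lie ideal spanned by the words which are not powers of $x_0$. Then
$$
\stab_\mt(\Delta_*)=x_0\Q[x_0]\oplus\h,\qquad\text{where }\h:=\stab_\mt(\Delta_*)\cap\mt'.
$$
The map $\psi\mapsto\psi^\LL$ identifies $\mt'$ with the space of elements of $\cR_+$ of type $1$ in which the empty word has coefficient zero.

\subsection{Reduction to a residue equation}\label{sect:one}

\begin{prop}\label{prop:one}
For $\psi\in\mt'$, the following are equivalent:

{\rm(i)} $\psi\in\h$;

{\rm(ii)} $\psi^\LL,\psi^\RR\in\cP_+$ and $\psi^\LL T-T\psi^\RR\in\cR_-$;

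{\rm(iii)} $\psi^\LL\in\cP_+$ and $\Res(T^{-1}\psi^\LL T)=0$.
\end{prop}

\begin{proof}
If (i) holds, then $\pi(\psi)=s^Y_\psi(1)$ is primitive, so $D_\psi$ is a coderivation by (\ref{sY}). Apply Lemma \ref{lemma:indep}(a) to (\ref{DT}), with $r=-(\psi^\LL T-T\psi^\RR)_+$. Since $\psi\in\mt'$, we have $\kappa=0$, and (ii) follows. If (ii) holds, then $D_\psi(T)=\psi^\LL T-T\psi^\RR$ satisfies (\ref{tangent}) and $\pi(\psi)=\ev(\psi^\LL)$ is primitive. This gives (i).

Assume now that $p:=\psi^\LL$ lies in $\cP_+$, and define $v'\in\cV$ by $(v')^\RR=(T^{-1}pT)_+$. Condition (ii) means that $v'=\psi$. Take residues in
$$
pT-T(v')^\RR=T\,(T^{-1}pT)_-.
$$
By Lemma \ref{lemma:res}, and since $T\in1+\cR_-$, we obtain $(\psi-v')y=\Res(T^{-1}pT)$. So (ii) is equivalent to (iii).
\end{proof}

\subsection{A two-sided criterion}\label{sect:two}

We show that the last condition in Prop.\ \ref{prop:one}(ii) is redundant in degrees $\geq2$. The parameter $\gamma$ below will be needed in \S\ref{sect:dmr}. Set $j(t):=(1-e^{-t})/t$. Power series in $\ad\ell$ are well defined on $\cR$, and preserve $\cP$ and $\cR_-$.

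\begin{prop}\label{prop:two}
Let $\psi\in\mt'[n]$ with $n\geq2$, and let $\gamma\in\Q$. Assume that $\psi^\LL$ and $\psi^\RR-\gamma y^n$ lie in $\cP_+$.

{\rm(a)} If $n\geq3$ or $N\geq3$, then $\gamma=0$.

{\rm(b)} If $\gamma=0$, then $\psi\in\h$.
\end{prop}

\begin{proof}
Set $F:=\psi^\LL T-T(\psi^\RR-\gamma y^n)$. By (\ref{DT}), $\Res F=\gamma y^{n+1}$. As $T^{-1}F\in\cP$, the series $r:=j(\ad\ell)^{-1}(T^{-1}F)$ lies in $\cP$; it has degree $n$. The formula for the differential of the exponential gives
\begin{equation}\label{dexp}
F=\frac{d}{dt}e^{\ell+tr}\Big|_{t=0}=\sum_{k\geq0}\frac1{k!}\sym(r\ell^k).
\end{equation}
Here $r\ell^k$ is computed in the symmetric algebra $S(\p)$, and $\sym:S(\p)\to\cW$ is the symmetrization map. The latter is bijective by the Poincar\'e--Birkhoff--Witt theorem. Taking residues, we obtain for each $k\geq1$ the identity
\begin{equation}\label{PBW}
\Res(r_+\ell^k)=n!\,\gamma\,\delta_{k,n}\,y^{n+1}\quad\text{in }S^{k+1}(\p).
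\end{equation}
(The part $r_-$ does not contribute, since $\ell\in\cR_-$.)

Write $r_+=\sum_{b\in\cB}r_b\ul b$ with $r_b\in\p$. Let $U$ be the span of the $u_b$, so that $\p=U\oplus[\p,\p]$. For $k=1$, (\ref{PBW}) says that $\sum_br_bu_b=0$ in $S^2(\p)$. This forces $r_b=\sum_{b'}\omega_{b'b}u_{b'}$, where $(\omega_{b'b})$ is antisymmetric.

View $u_b$ as the linear form $f\mapsto\Res(\ul bf)$ on the ring $\mathfrak m:=z^{-1}\mathbb C[\Gamma][[z^{-1}]]$. Then $\omega(f,g):=\sum\omega_{b'b}u_{b'}(f)u_b(g)$ is an alternating form on $\mathfrak m$, and $\Res(r_+\ell^k)\in S(U)$ is the polynomial function $f\mapsto\omega(f,f^k)$. Polarizing (\ref{PBW}) for $k=2$, we get
\begin{equation}\label{cocycle}
\omega(f,gh)+\omega(g,hf)+\omega(h,fg)=6\gamma\,\delta_{n,2}\Res(f)\Res(g)\Res(h).
\end{equation}
Let $e_\chi$ be the primitive idempotents of $\mathbb C[\Gamma]$, and set $f_{i,\chi}:=e_\chi z^{-i}$. By homogeneity, $\omega(f_{i,\chi},f_{i',\chi'})=0$ unless $i+i'=n+1$.

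Suppose that $n=2$ and $N\geq3$. Apply (\ref{cocycle}) to $f_{1,\chi},f_{1,\chi'},f_{1,\chi''}$ with $\chi,\chi',\chi''$ distinct. This gives $0=6\gamma/N^3$, so $\gamma=0$. Thus, under the hypothesis of either (a) or (b), the right-hand side of (\ref{cocycle}) vanishes. We show that this implies $\omega=0$.

Let $\chi\neq\chi'$ and $i+i'=n+1$. By antisymmetry we may assume $i'\geq2$. Applying (\ref{cocycle}) to $f_{i,\chi},f_{1,\chi'},f_{i'-1,\chi'}$ gives $\omega(f_{i,\chi},f_{i',\chi'})=0$.

Now fix $\chi$, and set $\omega_i:=\omega(f_{i,\chi},f_{n+1-i,\chi})=-\omega_{n+1-i}$. Applying (\ref{cocycle}) to $f_{i,\chi},f_{1,\chi},f_{n-i,\chi}$ gives $\omega_{i+1}=\omega_i+\omega_1$ for $1\leq i<n$. So $\omega_i=i\omega_1$, and $\omega_n=-\omega_1$ yields $\omega_1=0$.

Hence $r_+=0$. Identity (\ref{PBW}) for $k=n$ now gives $\gamma=0$, and (\ref{dexp}) gives $F\in\cR_-$. By Prop.\ \ref{prop:one}, $\psi\in\h$.
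\end{proof}

In degree $1$, let $\psi=\sum_\sigma c_\sigma x_\sigma$. Then $\psi^\LL=\sum_\sigma c_\sigma y_{1,\sigma}\ul\sigma^{-1}$ and $\psi^\RR=\sum_\sigma c_{\sigma^{-1}}y_{1,\sigma}\ul\sigma^{-1}$ are both primitive, and $(\psi^\LL T-T\psi^\RR)_+=\psi^\LL-\psi^\RR$. Together with Props.\ \ref{prop:one} and \ref{prop:two}, this proves:

\begin{thm}\label{thm:two}
An element $\psi\in\mt'$ belongs to $\h$ if and only if $\psi^\LL$ and $\psi^\RR$ are primitive for $\Delta_*$ and $(\psi|x_\sigma)=(\psi|x_{\sigma^{-1}})$ for all $\sigma\in\Gamma$.
\end{thm}

\subsection{Solution by cyclic derivatives}\label{sect:solve}

For $p\in\cR_+$, set $J(p):=(j(\ad\ell)p)_+$. Since $\ad\ell$ preserves $\cR_-$, the map $J$ is invertible, with inverse $q\mapsto(j(\ad\ell)^{-1}q)_+$. Both maps preserve $\cP_+$, the degree and the type. If $J(p)=\sum_bq_b\ul b$, the identity $T^{-1}pT=p-[\ell,j(\ad\ell)p]$ gives
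$$
\Res(T^{-1}pT)=-\Res[\ell,J(p)]=-\sum_b[u_b,q_b].
$$
Set
$$
K:=\Big\{\sum_bq_b\ul b\in\cP_+\ \Big|\ \sum_b[u_b,q_b]=0\Big\}.
$$
Prop.\ \ref{prop:one}(iii) then implies:

\begin{lemma}\label{lemma:K}
The map $\psi\mapsto J(\psi^\LL)$ is a graded linear isomorphism from $\h$ onto the component of type $1$ of $K$.
\end{lemma}

The algebra $\cW$ is free both on the $by$ and on the $u_b$. For $H\in\cW$, the cyclic derivatives in these two alphabets define
$$
\nabla H:=\sum_b\cD_{by}(H)\,\ul b,\qquad\nabla^uH:=\sum_b\cD_{u_b}(H)\,\ul b.
$$
We write $\equiv$ for congruence modulo $[\cW,\cW]$. Any derivation $D$ of $\cW$ satisfies
\begin{equation}\label{grad}
D(H)\equiv\Res\big(\nabla H\,D(T)\big)\equiv\Res\big(\nabla^uH\,D(\ell)\big).
\end{equation}
Note also that if $w\eta\equiv0$ for a letter $\eta$ which does not occur in $w$, then $w=0$.

\begin{lemma}[cf.\ \cite{Dr}, \S6]\label{lemma:Dr}
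The space $K$ is spanned by the $\nabla^u(PQ)$, where $P,Q\in\p$.
\end{lemma}

\begin{proof}
For any $H$, the sum $\sum_b[u_b,\cD_{u_b}H]$ telescopes to zero. Let $\eta$ be one of the $u_{b'}$ which does not occur in $P,Q$. Let $D$ be the derivation which takes $u_b$ to $\eta$ and the other generators to $0$. Using $[P_1,P_2]P_3\equiv P_1[P_2,P_3]$ repeatedly, we get $D(PQ)\equiv\eta R$, where $R\in\p$ does not involve $\eta$. Hence $\cD_{u_b}(PQ)=R\in\p$, and $\nabla^u(PQ)\in K$.

Conversely, let $q=\sum_bq_b\ul b\in K$. We may assume that all the $q_b$ have the same length $m$ in the $u_{b'}$. The tensor $H:=\sum_bu_bq_b=\sum_bq_bu_b$ is invariant under cyclic permutations, so $\nabla^uH=(m+1)q$.
\end{proof}

\begin{lemma}\label{lemma:psiH}
If $H\in\cV y$ has type $1$, then $J(\psi_H^\LL)=\nabla^uH$.
\end{lemma}

\begin{proof}
We first show that $\psi_H^\LL=(T\nabla H)_+$. Viewed in $\cV$, the element $H$ lies in $\Q\langle X\rangle$, and $H^\Gamma=\sum_\tau\tau H\tau^{-1}$. We may assume that $H=b_1y\cdots b_my$. Set $w_i:=b_{i+1}y\cdots b_my\,b_1y\cdots b_{i-1}y$ and $b_i=x^{k_i}\sigma_i$. The definition of the cyclic derivatives gives
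$$
\cD_{x_1}(H^\Gamma)=\sum_iw_ib_i,\qquad
\cD_{x_0}(H^\Gamma)=\sum_i\ \sum_{k+l=k_i-1}\ \sum_{\tau\in\Gamma}x^k\tau\sigma_iy\;w_i\;x^l\tau^{-1}.
$$
The left expansion of the first sum is $\sum_iw_i\ul{b_i}=\nabla H$. That of the second is $\sum_i((T-1)\ul{b_i})_+w_i$. Their sum is $(T\nabla H)_+$.

Next, for any derivation $D$ of $\cW$, we have $D(T)=\big(j(-\ad\ell)D(\ell)\big)T$. By (\ref{grad}),
$$
\Res\big(\nabla^uH\,D(\ell)\big)\equiv\Res\big(T\nabla H\;j(-\ad\ell)D(\ell)\big)\equiv\Res\big(j(\ad\ell)(T\nabla H)\;D(\ell)\big).
$$
The $D(u_b)$ can be chosen arbitrarily. Hence $\nabla^uH=(j(\ad\ell)(T\nabla H))_+=J(\psi_H^\LL)$.
\end{proof}

The map $\nabla^u$ preserves the type. Lemmas \ref{lemma:K}, \ref{lemma:Dr} and \ref{lemma:psiH} therefore show that $\h$ is spanned by the $\psi_{PQ}$, where $P,Q\in\p$ have inverse types. This proves Thm.\ \ref{thm:MT}(a).

\begin{cor}\label{cor:special}
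Set $x_\infty:=x_0-\sum_\sigma x_\sigma$. Every $\psi\in\stab_\mt(\Delta_*)$ satisfies $d_\psi(x_\infty)\in[x_\infty,\Q\langle X\rangle]$.
\end{cor}

\begin{proof}
For $\psi=x_0^n$, one has $d_\psi(x_\infty)=[x_\infty,x_0^n]$. For $\psi=\psi_H$, one has $t_\sigma(\psi)=(\cD_{x_0}+\cD_{x_\sigma})(H^\Gamma)$. The identity $\sum_{e\in X}[e,\cD_e(H^\Gamma)]=0$ then gives $d_\psi(x_\infty)=[x_\infty,\cD_{x_0}(H^\Gamma)]$.
\end{proof}

\begin{remark}
Let $\Gamma=\{1\}$ and write $y_n$ for $y_{n,1}$. The first coefficients of $\ell$ are
$$
P_1=y_1,\qquad P_2=y_2-\tfrac12y_1^2,\qquad P_3=y_3-\tfrac12(y_1y_2+y_2y_1)+\tfrac13y_1^3.
$$
The element $\psi_{P_1P_2}=x_0x_1+x_1x_0-\frac12x_1^2$ stabilizes $\Delta_*$ and does not come from a Lie polynomial. On the other hand,
$$
\psi_{P_1P_3}-\psi_{P_2P_2}=[x_0,[x_0,x_1]]+[x_1,[x_1,x_0]]+\tfrac13x_1^3
$$
is the image under $\theta$ of the generator of $\dmr_0[3]$.
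\end{remark}

\subsection{Dimensions}\label{sect:dim}

The character of the free Lie algebra $\p$, with respect to degree and type, is given by Witt's formula:
$$
\sum_{k,\sigma}\dim\p[k]_\sigma\;\ul\sigma\,t^k=-\sum_{d\geq1}\frac{\mu(d)}d\log\Big(1-\frac{t^d}{1-t^d}\sum_{\sigma\in\Gamma}\ul\sigma^d\Big).
$$
A character $\chi$ of $\Gamma$ takes $\sum_\sigma\ul\sigma^d$ to $N$ if $\chi^d=1$, and to $0$ otherwise. The first case occurs for $N_d$ characters. Moreover,
$$
-\log\Big(1-\frac{Nt}{1-t}\Big)=\sum_{k\geq1}\big((N+1)^k-1\big)\frac{t^k}k.
$$
Taking $\chi=1$ gives $\dim\p[k]=\lambda_k$. Averaging over $\chi$ shows that the component of type $1$ of $\p[k]$ has dimension $\lambda'_k$.

The component of degree $n$ and type $1$ of $\cP_+$ is $\bigoplus_{k\leq n,\,\sigma}\p[k]_\sigma\,\ul\sigma^{-1}z^{n-k}$, of dimension $\lambda_1+\cdots+\lambda_n$. The map $q\mapsto\sum_b[u_b,q_b]$ takes it onto the component of degree $n+1$ and type $1$ of $[\p,\p]$, which has dimension $\lambda'_{n+1}-1$. By Lemma \ref{lemma:K},
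$$
\dim\h[n]=1+\lambda_1+\cdots+\lambda_n-\lambda'_{n+1}.
$$
Adding the line $\Q x_0^n$, we obtain Thm.\ \ref{thm:MT}(b).

\subsection{Comparison with $\dmr_0$}\label{sect:dmr}

For $\psi\in\Lib(X)$, set, as in \cite{EF0},
$$
\theta(\psi):=\psi+\sum_{n\geq1}\frac{(-1)^{n-1}}n(\psi|x_0^{n-1}x_1)x_1^n-(\psi|x_0)x_0,\qquad\psi_*:=\pi(\theta(\psi)).
$$
The space $\dmr_0$ consists of the $\psi\in\Lib(X)$ such that $\psi_*\in\p$, $(\psi|x_0)=(\psi|x_1)=0$, $(\psi|x_\sigma)=(\psi|x_{\sigma^{-1}})$ for all $\sigma$, and, if $N\leq2$, $(\psi|x_0x_1)=0$.

\begin{proof}[Proof of Thm.\ \ref{thm:EF}]
In degree $1$, the statement is immediate from Thm.\ \ref{thm:two}. Let $\psi\in\Lib(X)[n]$ with $n\geq2$, and write $\varphi:=\theta(\psi)=\psi+\beta y^n$. If $\varphi\in\h$, then $\psi_*=s^Y_\varphi(1)$ is primitive. So we may assume that $\psi_*\in\p$.

We first show that $\varphi^\LL\in\cP_+$. Let $\partial_0$ be the derivation of $\cV$ which takes $x$ to $1$ and kills $y$ and $\Gamma$. It preserves $\cW$, and $\partial_0(T)=-\dot T$. So it is a coderivation and preserves $\p$. As $\partial_0(\varphi)=0$, we have $(\partial_0+d/dz)\varphi^\LL=0$. Therefore
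$$
\varphi^\LL=\sum_{k\geq0}\sum_{\sigma\in\Gamma}\frac{(-z)^k}{k!}\,\partial_0^k(\psi_{*,\sigma})\,\ul\sigma^{-1}\in\cP_+,
$$
where $\psi_{*,\sigma}\in\p$ is the component of type $\sigma$ of $\psi_*$.

Let $v\mapsto v^\dagger$ be the reversal of words of $\Q\langle X\rangle$. Let $\iota$ be the antiautomorphism of $\cR_+$ given by $y_{k,\sigma}\mapsto y_{k,\sigma^{-1}}$, $\ul\sigma\mapsto\ul\sigma^{-1}$, $z\mapsto z$. It is compatible with $\Delta_*$, and $(v^\dagger)^\RR=\iota(v^\LL)$. Since $\psi^\dagger=(-1)^{n-1}\psi$, we get
$$
\varphi^\RR-(1+(-1)^n)\beta y^n=(-1)^{n-1}\iota(\varphi^\LL)\in\cP_+.
$$
If $n\geq3$ or $N\geq3$, Prop.\ \ref{prop:two} gives $\varphi\in\h$. If $n=2$, then $\varphi^\RR$ is primitive exactly when $\beta=0$, because $y^2\notin\p$. By Thm.\ \ref{thm:two}, in this case $\varphi\in\h$ if and only if $(\psi|x_0x_1)=0$.
\end{proof}

\section{The stabilizer groups}\label{sect:groups}

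In \S\ref{sect:compl}, we complete the constructions of \S\ref{sect:series}. We then prove Thm.\ \ref{thm:Nor} in \S\ref{sect:Nor} and Thm.\ \ref{thm:MT}(c) in \S\ref{sect:MT}.

\subsection{Completions}\label{sect:compl}

Let $\Bbbk$ be a commutative $\Q$-algebra. Let $\hat\cA,\hat\cV,\hat\cW,\hat\h$ be the degree completions of the tensor products of $\cA,\cV,\cW,\h$ with $\Bbbk$. An element of $\nor[n]$ is determined by its value at $1$ and its commutators with $x,y,\Gamma$. The results of \S\S\ref{sect:nor}--\ref{sect:mt} thus solve linear equations in finite-dimensional spaces, and they remain valid in each degree after extension of scalars to $\Bbbk$.

Let $\hat\cR$ be the ring of formal sums $\sum_wc_ww$, where $w$ runs over the words in $Y$ and $c_w\in z^{-\deg w}\Bbbk[\Gamma][[z]]$. It is the product of its homogeneous components, which have degrees $\geq0$. It decomposes as $\hat\cR_+\oplus\hat\cR_-$, where $\hat\cR_+=\Bbbk[\Gamma][[z]]\la Y\ra$. The left and right expansions extend to bijections $\hat\cV\to\hat\cR_+$, and Lemma \ref{lemma:res} remains valid. Group-like elements are understood to have coefficient $1$ on the empty word.

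Let $F\in\hat\cR$ be group-like. By induction on $\deg w$, there is a unique factorization $F=F^-F^+$ with $F^-\in1+\hat\cR_-$ and $F^+\in\hat\cR_+$. The same uniqueness in the tensor square shows that $F^-$ and $F^+$ are group-like (see \cite{CK}).

\subsection{The stabilizer in $\Nor(\Bbbk)$}\label{sect:Nor}

Let $(g,f)$ be as in Thm.\ \ref{thm:Nor}. The series $g\,T(f)$ is a group-like element of $\hat\cR$, whose component of degree $0$ is $T$. So in (\ref{birkhoff}), $T'$ and $g'$ are group-like, with components of degree $0$ equal to $T$ and $1$. It follows that $\alpha$ is an automorphism of $\hat\cW$ compatible with $\Delta_*$. As $\ev(g)$ is group-like, $S_{g,f}$ is a coalgebra automorphism, and $S_{g,f}-\mathrm{id}$ strictly raises the degree filtration.

\begin{lemma}
The operator $S_{g,f}$ belongs to $\Nor(\Bbbk)$.
\end{lemma}

\begin{proof}
Let $h$ be the inverse of $f$ for composition over $\Bbbk[\Gamma]$. Define an automorphism $\rho$ of $\hat\cA$ and elements $G,G'\in\hat\cV$ by
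$$
\ul{\rho(a)}=\ul a\circ h,\qquad G^\LL=g\circ h,\qquad(G')^\RR=(g'\circ h)^{-1}\,\dot h.
$$
The invariance of residues under change of variable and Lemma \ref{lemma:res} give
$$
\alpha(ay)=\Res\big(\ul a\,g\,T(f)\,(g')^{-1}\big)=G\rho(a)G'y.
$$
Both $G$ and $G'$ have component of degree $0$ equal to $1$. So $\alpha$ extends to the automorphism $\tilde\alpha$ of $\hat\cV$ given by $a\mapsto G\rho(a)G^{-1}$, $y\mapsto GG'y$. Since $\epsilon\circ\rho=\epsilon$, the map $v\mapsto\tilde\alpha(v)G$ preserves $\hat\cV\ker\epsilon$. It induces $S_{g,f}$ on $\hat\cW$, because $G\cdot1=\ev(g)$. Hence $S_{g,f}\,v\,S_{g,f}^{-1}=\tilde\alpha(v)$ for $v\in\hat\cV$.
\end{proof}

\begin{proof}[Proof of Thm.\ \ref{thm:Nor}]
Below, dots denote terms of higher degree. Consider two pairs related by $g_1=g+p+\cdots$ and $f_1=f+\ul c+\cdots$, where $p$ has degree $n\geq1$ and $c$ has degree $n+1$. Then $p$ is primitive, and
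$$
g_1T(f_1)-g\,T(f)=pT+\ul c\,\dot T+\cdots.
$$
A homogeneous series can be written uniquely as $F+Tp'$ with $F\in\hat\cR_-$ and $p'\in\hat\cR_+$, as one sees by multiplying by $T^{-1}$. Comparing the two factorizations (\ref{birkhoff}) degree by degree, we find that $T'_1-T'=pT-Tp'+\ul c\,\dot T+\cdots$, with $p'$ as in (\ref{def:p'}). Therefore
\begin{equation}\label{variation}
S_{g_1,f_1}-S_{g,f}=s_{p,c}+\cdots.
\end{equation}
Injectivity now follows from the injectivity in Thm.\ \ref{thm:nor}.

Let $S\in\Nor(\Bbbk)$ stabilize $\Delta_*$. Assume that $S-S_{g,f}$ has no component of degree $<n$; for $n=1$, this holds with $(g,f)=(1,z)$. The component $Z$ of degree $n$ of $S-S_{g,f}$ satisfies $SS_{g,f}^{-1}=\mathrm{id}+Z+\cdots$. This automorphism preserves $\Delta_*$ and normalizes $\hat\cV$, so $Z\in\stab_\nor(\Delta_*)[n]\otimes\Bbbk$. By Thm.\ \ref{thm:nor}, $Z=s_{p,c}$ for some $(p,c)$. By (\ref{variation}), the pair $(ge^p,f+\ul c)$ satisfies the assumption for $n+1$. The resulting sequence of pairs converges to a preimage of $S$.
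\end{proof}

\subsection{The stabilizer in $\MT(\Bbbk)$}\label{sect:MT}

Recall from \cite{Rac}, \S3.1, that the product of $\MT(\Bbbk)$ is $G\circledast G'=G\,\mathrm{aut}_G(G')$, where $\mathrm{aut}_G$ fixes $x_0$ and takes $x_\sigma$ to $t_\sigma(G)^{-1}x_\sigma t_\sigma(G)$. The operator $S^Y_G$ is induced by $G\circledast-$ via $\pi$. The exponential map of $\MT$ satisfies $\exp_\circledast(\psi)\circledast G=e^{s_\psi}(G)$.

\begin{proof}[Proof of Thm.\ \ref{thm:MT}(c)]
Let $\MT'(\Bbbk)$ be the subgroup of series in which $x_0^n$ has coefficient zero for all $n\geq1$. Each element of $\MT(\Bbbk)$ is uniquely of the form $G\circledast a=G\cdot a$, with $G\in\MT'(\Bbbk)$ and $a\in1+x_0\Bbbk[[x_0]]$. Moreover $S^Y_a=\mathrm{id}$. Let $Z_1$ be the stabilizer of $\Delta_*$ in $\MT'(\Bbbk)$, and let $Z_2$ be the set of series $G$ satisfying the conditions in (c). Since the empty word has coefficient $1$ in $G^\LL$, one has $Z_2\subset\MT'(\Bbbk)$. We will show that $Z_1$ and $Z_2$ are both equal to the closed subgroup $\mathsf H:=\exp_\circledast(\hat\h)$.

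Both sets contain $1$, and $Z_1$ is stable under left multiplication by $\mathsf H$. We claim that the same is true of $Z_2$. Let $\psi\in\hat\h$ and $G\in Z_2$, and set $G_t:=e^{ts_\psi}(G)$. Then
$$
\frac{dG_t}{dt}=\delta_\psi(G_t)+G_t\psi,\qquad\frac{dG_t^{-1}}{dt}=\delta_\psi(G_t^{-1})-\psi G_t^{-1}.
$$
For $v\in\hat\cV$, we have
$$
(\delta_\psi(v)+v\psi)^\LL=D_\psi(v^\LL)+v^\LL\psi^\LL,\qquad(\delta_\psi(v)-\psi v)^\RR=D_\psi(v^\RR)-\psi^\RR v^\RR,
$$
as one checks by writing $v=wa$ for the first identity and $vy=ayw$ for the second. By Prop.\ \ref{prop:one}, the right-hand sides define coderivations of $\hat\cR_+$. These raise the degree, and their exponentials preserve group-like elements. So $G_1^\LL$ and $(G_1^{-1})^\RR$ are group-like. The component of degree $1$ of $G_1$ is the sum of those of $G$ and $\psi$, so $G_1\in Z_2$. This proves the claim, and shows that $\mathsf H\subset Z_1\cap Z_2$.

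Conversely, let $G\neq1$ lie in $Z_1$ or in $Z_2$, and let $\psi$ be the component of lowest degree of $G-1$. Then $\psi\in\h\otimes\Bbbk$: this holds by definition in the first case, and by Thm.\ \ref{thm:two} in the second. The element $\exp_\circledast(-\psi)\circledast G$ lies in the same set as $G$, and agrees with $1$ up to a higher degree. Iterating, and using that $\mathsf H$ is a closed subgroup, we obtain $G\in\mathsf H$.
\end{proof}

\begin{thebibliography}{STS}

\bibitem[BK]{BK} H. Bachmann, H. Kawamura, {\it Lie algebras for multiple Eisenstein series and multiple $q$-zeta values}, arXiv:2609.29574.

\bibitem[BY]{BY} A. Burmester, K. Yaddaden, {\it A stabilizer interpretation of the (extended) linearized double shuffle Lie algebra}, arXiv:2603.05038.

\bibitem[CK]{CK} A. Connes, D. Kreimer, {\it Renormalization in quantum field theory and the Riemann--Hilbert problem I}, Comm. Math. Phys. 210 (2000), 249--273.

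\bibitem[Dr]{Dr} V. Drinfeld, {\it On quasitriangular quasi-Hopf algebras and on a group that is closely connected with $\mathrm{Gal}(\bar\Q/\Q)$}, Leningrad Math. J. 2 (1991), 829--860.

\bibitem[EF0]{EF0} B. Enriquez, H. Furusho, {\it A stabilizer interpretation of double shuffle Lie algebras}, Int. Math. Res. Not. IMRN 2018, no. 22, 6870--6907.

\bibitem[EF1]{EF1} B. Enriquez, H. Furusho, {\it The stabilizer bitorsors of the module and algebra harmonic coproducts are equal}, arXiv:2203.01489.

\bibitem[EF2]{EF2} B. Enriquez, H. Furusho, {\it Double shuffle Lie algebra and special derivations}, arXiv:2505.02265.

\bibitem[M]{M} N. Malkin, {\it Shuffle relations for Hodge and motivic correlators}, arXiv:2003.06521.

\bibitem[Rac]{Rac} G. Racinet, {\it Doubles m\'elanges des polylogarithmes multiples aux racines de l'unit\'e}, Publ. Math. IH\'ES 95 (2002), 185--231.

\bibitem[Ren]{Ren} M. Ren, {\it Double shuffle relations and double antipodes}, arXiv:2607.28163.

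\bibitem[STS]{STS} M. Semenov-Tian-Shansky, {\it Dressing transformations and Poisson group actions}, Publ. Res. Inst. Math. Sci. 21 (1985), 1237--1260.

\bibitem[Y]{Y} K. Yaddaden, {\it Crossed product interpretation of the double shuffle Lie algebra attached to a finite abelian group}, arXiv:2112.14140.

\end{thebibliography}

\end{document}
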